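\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\begin{document}

\title[Tree colorings of algebraic tangles]{Tree colorings of algebraic tangles and closed incompressible surfaces in algebraically alternating link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed, incompressible and meridionally incompressible surface in the complement of a link $K$. Then each meridian of $K$ fixes exactly one vertex of the tree dual to $F$, so a diagram of $K$ is colored by the vertices of a tree. We show that on an algebraic tangle these colors obey the same rule as integral Fox colors.

This rule and one convexity inequality give a short proof of Ozawa's characterization of the algebraically alternating links whose complements contain such a surface. His criteria for spheres and tori then follow from a recursion for the Euler characteristic. Neither Menasco's standard position nor a classification of surfaces in tangles is used.
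\end{abstract}

\maketitle

\section{Introduction}

Conway attached a fraction to each rational tangle and built algebraic tangles out of rational ones (\cite{C}). Kauffman and Lambropoulou read this fraction off from integral Fox colorings (\cite[Section 5]{KL}), and Krebes extended it to other tangles by means of determinants (\cite{K}).

Menasco proved that a closed incompressible surface in the complement of a non-split alternating link is meridionally compressible (\cite{M}). His method puts the surface into a standard position with respect to the diagram, and it remains the usual tool for such questions (see for example \cite{RT}). Ozawa extended the result to algebraically alternating links (\cite{Oz}). His proof decomposes the essential surfaces in a tangle sum by cutting and pasting, adapts Menasco's argument to the resulting pieces, and quotes Reif's classification of spheres, disks, annuli and tori in algebraic tangles (\cite{R}).

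In this paper, we prove Ozawa's theorem by coloring the diagram with the vertices of a tree. Section 2 decides when a closed surface exists, without moving the surface at all. Section 3 treats spheres and tori by counting Euler characteristics. Apart from elementary topology and Conway's description of rational tangles, we use only the loop theorem and the annulus theorem.

Several ingredients are borrowed. For integral colors, Lemma \ref{rule} is the coloring fraction of \cite{KL}, and Lemma \ref{convex} is a form of the well-known maximum principle for alternating diagrams. Fixed points of meridians in trees are used for another purpose in \cite{BJW}, and the passage from an action to a surface is due to Stallings. The gluing of parallel copies in Lemma \ref{model} and the division into cases in Subsection 3.3 come from \cite{Oz}.

\subsection{Slope and genus of algebraic tangles}

Let $T$ be a link in $S^3$ or a tangle in a ball $B$. A connected surface $F$ properly embedded in the complement of $T$ is {\em m-essential} if it is incompressible, is not boundary-parallel, and has no {\em meridional disk}, that is, no disk $\Delta$ with $\Delta\cap F=\partial\Delta$ which meets $T$ transversely in one point. A sphere counts as incompressible if it bounds no ball in the complement.

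Regard $\partial B$ as a square pillowcase whose corners $NW,NE,SW,SE$ are the ends of $T$. A curve has slope $p/q$ (in lowest terms, $q\ge0$) if it is isotopic to a straight one of that slope on the front face. The strings of the rational tangle $R(p/q)$ are separated by a disk of boundary slope $p/q$. Thus $R(1)$ is the crossing whose overpass joins $SW$ to $NE$. We call $R(0)$ and $R(\infty)$ {\em trivial}, and draw them without crossings.

The sum $T_1+T_2$ glues the east side of $(B_1,T_1)$ to the west side of $(B_2,T_2)$ along a disk, always denoted by $D$. The rotation of $T$ by $90^\circ$ is denoted by $T^*$. {\em Algebraic tangles} are built from rational tangles by rotations and by sums with no trivial summand. We define the {\em slope} $\phi$ by
\[
\phi(R(p/q))=p/q,\qquad \phi(T^*)=-1/\phi(T),\qquad \phi(T_1+T_2)=\phi(T_1)+\phi(T_2),
\]
where a sum with a term $\infty$ equals $\infty$. A sum of two tangles of slope $\infty$ is {\em closed}. The {\em genus} of $T$ is the least genus of an m-essential surface with non-empty boundary in $B-T$.

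In \cite{Oz} the slope is defined as a boundary slope. The following theorem shows that the two definitions agree. The number $\rho(T)$ in it is given by the recursion (\ref{rho}).

\medskip
\noindent{\bf Theorem \ref{genus}}
{\em An algebraic tangle $(B,T)$ contains m-essential surfaces with boundary, and all of them have boundary slope $\phi(T)$. The genus of $T$ is $0$ if and only if $\rho(T)<1$, and is $1$ if and only if $\rho(T)=1$.}
\medskip

It is also asserted in \cite[Theorem 2.3]{Oz} that every such surface separates the components of $T$. This can fail when $T$ has a closed sub-tangle (Example \ref{nonseparating}), and we do not use it.

\subsection{Algebraically alternating knots and links}

Let a diagram $\tilde K$ be obtained by inserting algebraic tangles at the vertices of a connected 4-valent graph $G\subset S^2$. Its {\em basic diagram} $\tilde K_0$ has $R(1)$, $R(-1)$, $R(0)$ or $R(\infty)$ in place of each tangle, according as the slope is positive, negative, $0$ or $\infty$. If $\tilde K_0$ is alternating, $\tilde K$ is {\em algebraically alternating}. A diagram is {\em split} if it is disconnected. A tangle of slope $0$ or $\infty$ is a {\em cut tangle} if replacing it alone by the trivial tangle of that slope gives a split diagram. Let $Q_m$ consist of two parallel strings encircled by $m$ parallel unknotted loops. In particular $Q_1=R(1/2)+R(-1/2)$.

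\begin{theorem}[{\cite[Theorem 1.1]{Oz}}]\label{main}
Let $\tilde K$ be an algebraically alternating diagram of a knot or link $K$.
\begin{enumerate}
\item $S^3-K$ contains an m-essential closed surface if and only if $\tilde K_0$ is split or some tangle of $\tilde K$ has a closed sub-tangle.
\item $S^3-K$ contains an m-essential sphere if and only if $\tilde K$ has a cut tangle of genus $0$.
\item If $\tilde K$ has no cut tangle of genus $0$, then $S^3-K$ contains an m-essential torus if and only if $\tilde K$ has a cut tangle of genus $1$ or $(S^3,K)$ contains $Q_2$.
\end{enumerate}
\end{theorem}

The proof also gives a criterion which does not refer to the diagram.

\begin{corollary}
The complement of an algebraically alternating link $K$ contains an m-essential closed surface if and only if $\det K=0$. In particular it contains none if $K$ is a knot.
\end{corollary}

\begin{proof}
Condition (d) in Subsection 2.3 is equivalent to $\det K=0$, and a knot has odd determinant.
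\end{proof}

\section{Tree colorings of algebraic tangles}

\subsection{The coloring given by a surface}

Take a diagram of a link or tangle $T$, and let $\pi$ be the fundamental group of the complement, based above the diagram. A {\em tree coloring} is an action of $\pi$ on a tree, without inversions, in which each meridian fixes exactly one vertex. The {\em color} of an arc is the vertex fixed by its Wirtinger meridian. Since these meridians generate $\pi$, the coloring is constant only if $\pi$ fixes a vertex. A tree coloring restricts to each sub-tangle.

A {\em Fox coloring} assigns numbers to the arcs so that each overpass has the average color of the two arcs ending beneath it. An integral Fox coloring is a tree coloring: the tree is the line, and each meridian acts as the reflection in its color.

We use the annulus theorem in the following form (\cite{W}, \cite{CF}; it is applied in the same way in \cite[Section 2]{FKP}). {\em Let $W$ be a compact orientable 3-manifold, and let $U_1,U_2\subset\partial W$ be disjoint $\pi_1$-injective surfaces. If an essential loop in $U_1$ is freely homotopic in $W$ into $U_2$, then an embedded annulus in $W$ joins essential simple closed curves of $U_1$ and $U_2$.}

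\begin{lemma}\label{tree}
Let $F$ be an m-essential surface in the complement of $T$. The action of $\pi$ on the tree dual to the preimage of $F$ in the universal cover is a tree coloring. If $T$ is a link in $S^3$ and $F$ is closed, this coloring is not constant.
\end{lemma}

\begin{proof}
The surface $F$ is separating, and it is $\pi_1$-injective by the loop theorem. A meridian lies on the boundary of a component $W$ of the exterior of $T$ cut along $F$, so it fixes a vertex corresponding to $W$. If it fixed another vertex, it would fix an edge at the first one, and so would be freely homotopic in $W$ into $F$. The annulus theorem would give an embedded annulus from a meridian to $F$, hence a meridional disk.

Now let $F$ be closed, of genus $g$. The group $\pi$ is an amalgam over $\pi_1(F)$. If it fixes a vertex, then $\pi_1(F)\to\pi_1(V-T)$ is an isomorphism for one side $V$ of $F$ in $S^3$. No meridian fixes an edge, so $V\cap T=\emptyset$. By Alexander duality $H_1(V)$ has rank $g$, whence $2g=g$. So $F$ is a sphere and $V$ is a ball disjoint from $T$, a contradiction.
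\end{proof}

The next lemma is standard (\cite[Chapter I, \S6]{S}).

\begin{lemma}\label{axis}
Let $g$ and $h$ be automorphisms of a tree whose only fixed points are the vertices $u$ and $v$ respectively. If $u\ne v$, then $gh$ has no fixed point. Its axis contains $u$ and $v$, and is translated by $2d(u,v)$ in the direction from $v$ to $u$.
\end{lemma}

\begin{proof}
Since $h$ fixes no edge, $v$ is the midpoint of $J=[h^{-1}u,u]$. Likewise $u$ is the midpoint of $[v,gv]$. The segment $ghJ=[u,ghu]$ has midpoint $gv$, so it meets $J$ only in $u$. Hence the translates of $J$ under the powers of $gh$ form the axis.
\end{proof}

\subsection{The slope of algebraic tangles}

A tree coloring of a tangle has {\em boundary vector} $\pm(x,y)$ if the colors of the four ends lie on a segment which has an isometric coordinate with
\[
NW=0,\qquad NE=x,\qquad SW=y,\qquad SE=x+y.
\]

\begin{lemma}\label{rule}
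Let $T$ be an algebraic tangle of slope $p/q$.
\begin{enumerate}
\item Every tree coloring of $T$ has a boundary vector, and it is a multiple of $(p,q)$.
\item If this vector is zero and $T$ has no closed sub-tangle, the coloring is constant.
\item $T$ has a rational Fox coloring with boundary vector $(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lemma is clear for trivial tangles. It holds for $R(\pm1)$, because the meridian of the overpass carries one of the other two colors to the other and fixes no edge, so that its own color is their midpoint. Every other rational tangle is built from $R(\pm1)$ by rotating and adding $R(\pm1)$ (\cite{C}), and no closed tangle arises on the way. A rotation changes $(x,y)$ to $(y,-x)$. By induction it remains to treat $T=T_1+T_2$.

Consider the two west ends, the two arcs through $D$, and the two east ends. With all of them oriented eastward, the product of the two meridians is the same element $g=[\partial D]$ for each of these three pairs.

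Suppose that $g$ has no fixed point. Then each pair has distinct colors. By Lemma \ref{axis}, all six colors lie on the axis of $g$, and the three pairs have the same signed difference $y\neq0$. So $T_i$ has finite slope and boundary vector $(\phi(T_i)y,y)$, and $T$ has boundary vector $((\phi(T_1)+\phi(T_2))y,y)$.

Suppose that $g$ has a fixed point. By Lemma \ref{axis} each pair has a single color, say $u$, $v$ and $w$ from west to east. So $T$ has boundary vector $(d(u,w),0)$. If $u\ne w$, then some $T_i$ has a non-zero vector $(x_i,0)$, so $\phi(T_i)=\infty$ and $\phi(T)=\infty$. If $u=w\ne v$, then both summands have slope $\infty$ and $T$ is closed. If $u=v=w$, we apply (2) to both summands. This proves (1) and (2).

For (3), if both slopes are finite, scale the colorings of the summands so that $y=1$, and translate them to agree on $D$. Otherwise, color one summand of slope $\infty$ by induction and the other summand by a constant.
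\end{proof}

\subsection{Algebraically alternating knots and links}

\begin{lemma}\label{convex}
In a tree coloring of an algebraically alternating diagram $\tilde K$, all edges of $G$ in one connected component of $\tilde K_0$ have the same color. In particular, a tangle of slope other than $0$ and $\infty$ has boundary vector zero.
\end{lemma}

\begin{proof}
By Lemma \ref{rule} (1), in a tangle of slope $0$ or $\infty$, two ends joined by a string of the corresponding trivial tangle have the same color. So each edge of $\tilde K_0$ has a well-defined color.

At a crossing of $\tilde K_0$, let $a,a'$ be the colors of the under-ends and $b,b'$ those of the over-ends. The boundary vector $(x,y)$ there is zero, or else $xy$ has the sign of the slope. So either the four colors coincide, or $b$ and $b'$ are interior points of $[a,a']$, symmetric about its midpoint. Fix a vertex $o$ of the tree. The function $f(v)=d(o,v)^2$ is strictly convex on each segment, so
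\[
f(a)+f(a')-f(b)-f(b')\ge0,
\]
with equality only if the four colors coincide. Since $\tilde K_0$ is alternating, each edge has one under-end and one over-end, and the sum of the left side over all crossings is zero. Hence equality holds at every crossing.
\end{proof}

A surface is {\em even} if every loop on it has even total linking number with the link or tangle. It {\em separates} the link or tangle if some arc between two points of the latter crosses it an odd number of times.

\begin{lemma}\label{even}
If a closed even surface in $S^3-K$ separates $K$, and its components have genus at most $g$, then $S^3-K$ contains an m-essential closed surface of genus at most $g$.
\end{lemma}

\begin{proof}
Compressions preserve the hypotheses. Compress as far as possible and take a component which separates $K$. It bounds no ball in $S^3-K$. Being even, it has no meridional disk and is not boundary-parallel.
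\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
We show that the following are equivalent.
\begin{enumerate}
\item[(a)] $S^3-K$ contains an m-essential closed surface.
\item[(b)] $\tilde K$ has a non-constant tree coloring.
\item[(c)] $\tilde K_0$ is split or some tangle of $\tilde K$ has a closed sub-tangle.
\item[(d)] $\tilde K$ has a non-constant rational Fox coloring.
\end{enumerate}

Lemma \ref{tree} shows that (a) implies (b). Lemmas \ref{convex} and \ref{rule} (2) show that (b) implies (c).

Assume (c). If $\tilde K_0$ is split, color one of its connected components by $1$ and the others by $0$, and extend over the tangles by Lemma \ref{rule} (3). If $T_1+T_2$ is a closed sub-tangle, color $T_1$ and $T_2$ with boundary vectors $(1,0)$ and $(-1,0)$. The four ends of the sum get one color, which we give to all remaining arcs. So (d) holds.

Assume (d). After an affine change the colors are integers and both parities occur. Let $\pi$ act on $\mathbb R$ by the corresponding reflections. A peripheral subgroup commutes with its meridian, so it fixes the color of that meridian. Hence there is an equivariant map from the universal cover of the exterior of $K$ to $\mathbb R$ which sends each boundary component to an integer and is transverse to $\mathbb Z+\frac12$. The preimage of $\mathbb Z+\frac12$ covers a closed surface. A loop on this surface fixes a half-integer, so it acts trivially. As every meridian reverses the orientation of $\mathbb R$, the surface is even. It separates arcs whose colors have opposite parities, and Lemma \ref{even} gives (a).
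\end{proof}

\section{The genus of algebraic tangles}

\subsection{Surfaces dual to a coloring}

Fix a tree coloring of an algebraic tangle $(B,T)$. A surface $S\subset B-T$, possibly disconnected or compressible, is {\em dual} to it if the regions cut out by the preimage of $S$ in the universal cover are labeled equivariantly by vertices of the tree, with adjacent regions having adjacent labels. A path transverse to $S$ then {\em traces} an edge path in the tree. If it runs above the diagram from one arc to another, its trace joins their colors. A loop on $S$ fixes an edge, so it is not homotopic to a meridian. The part of $S$ in a sub-tangle is dual to the restricted coloring, and an m-essential surface is dual to the coloring of Lemma \ref{tree}.

Suppose that no curve of $\partial S$ is trivial in $\partial B-\partial T$, so that $\partial S$ consists of $k\ge0$ parallel curves of some slope. We call $S$ {\em reduced} if, in addition, no arc crossing two consecutive curves and the annulus between them has a backtracking trace. If such an arc does backtrack, we may {\em tube} $S$ by adding this annulus and pushing it into $B$. This lowers $k$ by two and preserves $\chi(S)$. Tubing and surgery along a disk both keep $S$ dual: the collar of the annulus or disk takes the label of the region to which it is joined.

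\begin{lemma}\label{boundary}
Let $S$ be dual to a coloring with boundary vector $\pm(x,y)$.
\begin{enumerate}
\item If $S$ is reduced and has $k$ boundary curves of slope $p/q$, then $(x,y)=\pm k(p,q)$. In particular $p/q=\phi(T)$ if $k>0$.
\item If $y\ne0$, and a curve $C$ of slope $\infty$ meets every curve of $\partial S$ and meets $\partial S$ in exactly $2|y|$ points, then $S$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<p/q<\infty$. For negative slopes use the other diagonal below, and for $0$ and $\infty$ use a side. The curves meet the front face in $k(p+q)$ parallel segments separating $NW$ from $SE$. Of these, $kp$ separate $NW$ from $NE$, and $kq$ separate $NW$ from $SW$. Between consecutive segments, the diagonal from $NW$ to $SE$ either crosses an annulus or passes between the punctures of a twice-punctured disk. In the first case it does not backtrack, since $S$ is reduced. In the second case the two edges traced differ by a meridian, so they are distinct. Thus the trace is a geodesic, on which the four colors lie at $0,kp,kq,k(p+q)$. The last assertion follows from Lemma \ref{rule} (1).

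(2) By Lemma \ref{axis}, $C$ acts with translation length $2|y|$, so its trace never backtracks. Hence $C$ forms no bigon with $\partial S$. It follows that no curve of $\partial S$ is trivial, and that $C$ crosses each annulus between consecutive curves.
\end{proof}

\subsection{The Euler characteristic}

Put $\rho=-1$ for rational tangles and $\rho(T^*)=\rho(T)$. For $T=T_1+T_2$, let $q,q_1,q_2$ be the denominators of the three slopes, write $\rho_i=\rho(T_i)$, and put
\begin{equation}\label{rho}
\rho(T)=\begin{cases}
q\left(\dfrac{\rho_1}{q_1}+\dfrac{\rho_2}{q_2}+1\right)&\text{if }\phi(T)\ne\infty,\\[2ex]
\min\{\rho_i:\phi(T_i)=\infty\}&\text{if }\phi(T)=\infty.
\end{cases}
\end{equation}

A {\em belt} of $T$ is an annulus in $B$, with interior disjoint from $T$, which joins a loop component of $T$ to a curve of slope $\phi(T)$ on $\partial B$. Suppose that belts of two tangles with disjoint interiors are joined, directly or by an annulus outside the tangles and disjoint from the link. We get an annulus between two loops whose core bounds a twice-punctured disk in the boundary of the first tangle. A regular neighborhood of this annulus and disk is a copy of $Q_2$.

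\begin{lemma}\label{belt}
Either $T=R(\phi(T))$ and $\rho(T)=-1$, or $\rho(T)\ge0$. If $\rho(T)=0$, then $T$ has a belt.
\end{lemma}

\begin{proof}
By induction we may assume $T=T_1+T_2$. Adding an integral tangle is a twist of $B$, which preserves $\rho$ and carries slope to slope, so assume that neither summand is integral. A summand of slope $\infty$ is not trivial, so it has $\rho_i\ge0$, and a belt of it can be moved off $D$. This settles the case $\phi(T)=\infty$. Otherwise $\rho_i/q_i\ge-1/2$ for both $i$. So $\rho(T)\ge0$, with equality only if both summands are rational with $q_i=2$. Then $T$ is $Q_1$ up to twists, and $Q_1$ has a belt.
\end{proof}

Let $c(S)$ be minus the Euler characteristic of the union of the components of $S$ other than spheres. Surgery along a disk does not increase $c$.

\begin{lemma}\label{euler}
Let $S$ be a reduced dual surface with $k$ boundary curves.
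\begin{enumerate}
\item $c(S)\ge k\rho(T)$.
\item If $k=c(S)=0$ and the coloring is not constant, then $(B,T)$ contains $Q_2$.
\item If a disk in $B-T$ has boundary slope $s$, then $T=R(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A disk as in (3) is reduced and dual to its own tree, so (3) follows from (1) and Lemmas \ref{boundary} and \ref{belt}. For a rational tangle (1) is obvious, and (2) is vacuous by Lemma \ref{rule} (2). By induction we may assume $T=T_1+T_2$.

Isotope $S$ so that $\partial S$ meets $\partial D$ in $2kq$ points. Remove by surgery the circles of $S\cap D$ which are trivial in $D-T$. No circle encloses just one puncture, so those which remain are parallel to $\partial D$. Put $S_i=S\cap B_i$.

Suppose that $kq>0$. Then $|y|=kq$, so $\partial D$ fixes no edge, and $S\cap D$ consists of $kq$ arcs and no circles. By Lemma \ref{boundary}, $S_i$ is reduced and has $kq/q_i$ boundary curves. Hence
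\[
c(S)=c(S_1)+c(S_2)+kq\ge kq\left(\frac{\rho_1}{q_1}+\frac{\rho_2}{q_2}+1\right)=k\rho(T).
\]

Suppose that $kq=0$. Then all curves of $\partial S_i$ have slope $\infty$. By (3) for $T_i$, no component of $S_i$ is a disk. So $c(S)=c(S_1)+c(S_2)$, and we can tube $S_i$ until it is reduced without changing $c(S_i)\ge0$. Let $k_i$ be the number of boundary curves left. If $k_i>0$, then $\phi(T_i)=\infty$ and $\rho_i\ge\rho(T)\ge0$. By Lemma \ref{boundary} (1), the numbers $k_1$, $k_2$ and $k$ are the three distances between the west, middle and east colors. Thus $k\le k_1+k_2$, and
\[
c(S)\ge k_1\rho_1+k_2\rho_2\ge k\rho(T).
\]
Under the hypotheses of (2), we have $k_1=k_2$ and $c(S_1)=c(S_2)=0$. If $k_1=0$, apply (2) to a summand on which the coloring is not constant. If $k_1>0$, both summands have slope $\infty$ and $\rho_i=0$, and their belts join along $D$ to give $Q_2$.
\end{proof}

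By (3), the punctured disk $D-T$ is incompressible in every sum. The exterior of a rational tangle is a handlebody, so $B-T$ is irreducible for every algebraic tangle, by induction.

\begin{lemma}\label{reduced}
An m-essential surface $P\subset B-T$ is reduced for its own coloring.
\end{lemma}

\begin{proof}
A trivial boundary curve would make $P$ a disk, which is boundary-parallel by irreducibility. Suppose that an arc $\alpha$ across an annulus $A\subset\partial B$ backtracks. Then a lift of $\alpha$ has both ends on one lift of $P$, so $\alpha$ is homotopic rel endpoints to a path $\beta$ in $P$. As $P$ is $\pi_1$-injective, the two curves of $\partial A$ are freely homotopic in $P$, and $P$ is an annulus. Let $W$ be the side of $P$ containing $A$. The core of $A$ has infinite order in $\pi_1(W-T)$, so the kernel of $\pi_1(P\cup A)\to\pi_1(W-T)$ is generated by $\alpha\beta^{-1}$. By the loop theorem and irreducibility, $W$ is a solid torus disjoint from $T$ with a meridian crossing $A$ once. Thus $P$ is parallel to $A$, a contradiction.
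\end{proof}

\begin{lemma}\label{model}
Some integral Fox coloring of $T$ has a connected reduced dual surface $S$, with $k>0$ boundary curves, which separates $T$ and satisfies $-\chi(S)=k\rho(T)$. This surface is even.
\end{lemma}

\begin{proof}
For a rational tangle take the separating disk. The group is free on two meridians, one from each side, and we let them act by the reflections in $0$ and $1$.

Let $T=T_1+T_2$, and let $S_i$, with $k_i$ boundary curves, be given by induction. If $\phi(T)=\infty$, choose a summand attaining the minimum in (\ref{rho}), move its surface off $D$, and color the other summand by a constant.

Otherwise let $n$ be the least common multiple of $k_1q_1$ and $k_2q_2$. Multiply the coloring of $T_i$ by $j_i=n/(k_iq_i)$ and take $j_i$ parallel copies of $S_i$. On each side they meet $D$ in $n$ parallel arcs, and the colors of the two punctures differ by $n$. After an isometry of the line, the colors and labels agree along $D$, and the copies glue to a dual surface $S$. By Lemma \ref{boundary} it is reduced and $k=n/q$, so
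\[
-\chi(S)=j_1k_1\rho_1+j_2k_2\rho_2+n=k\rho(T).
\]
Each component of $S$ meets $D$ in a positive multiple of $n$ arcs, so $S$ is connected. One of $j_1,j_2$ is odd, so $S$ separates $T$.

Finally, a loop on $S$ fixes an edge of the line and so acts trivially. Hence $S$ is even.
\end{proof}

\begin{theorem}\label{genus}
An algebraic tangle $(B,T)$ contains m-essential surfaces with boundary, and all of them have boundary slope $\phi(T)$. The genus of $T$ is $0$ if and only if $\rho(T)<1$, and is $1$ if and only if $\rho(T)=1$. In these two cases the surface of Lemma \ref{model} has the same genus as $T$.
\end{theorem}

\begin{proof}
Let $P$ be m-essential, of genus $g$ and with $k>0$ boundary curves. By Lemmas \ref{reduced}, \ref{boundary} and \ref{euler}, it has slope $\phi(T)$ and
\begin{equation}\label{bound}
2g-2\ge k(\rho(T)-1).
\end{equation}
The surface $S$ of Lemma \ref{model} satisfies (\ref{bound}) with equality. Compress $S$ as far as possible, and take a component with boundary. It is incompressible and even. It is not boundary-parallel, since otherwise an arc running straight across $\partial S$ between its two boundary curves would trace a geodesic beginning and ending with the same edge. So it is m-essential, and its genus is at most that of $S$. The assertions on the genus follow by comparing the signs of the two sides of (\ref{bound}).
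\end{proof}

The following example is not needed for Theorem \ref{main}.

\begin{example}\label{nonseparating}
Let $T_1$ be $Q_2=(Q_1^*+Q_1^*)^*$, with vertical strings, and let $T_2=R(1/3)$. In $B_1$ take three disjoint standard annuli of slope $0$, two cutting off one loop each and the third cutting off both. Let $W_1$ be the region between the third annulus and the other two. Let $W_2$ be a product neighborhood of the separating disk of $T_2$. Each $W_i$ meets $D$ in three parallel strips, so they glue to a region disjoint from $T=T_1+T_2$. Let $P$ be its frontier, and number the six arcs of $P\cap D$ in order. The annuli contain the arcs $\{1,6\}$, $\{2,3\}$, $\{4,5\}$, and the two disks contain $\{1,4,5\}$, $\{2,3,6\}$. Thus $P$ is connected, has genus two, and has all of $T$ on one side.

The five pieces are incompressible and even. An essential arc in $D-T$ cut along $P$, with both ends on one piece, goes around a puncture or joins arc $2$ to $3$ or arc $4$ to $5$. In each case it closes up in that piece to a loop of odd linking number with $T$. Now take a compressing or meridional disk for $P$ meeting $D$ minimally. It must meet $D$, and does so only in such arcs. So each of its two or more outermost subdisks meets $T$, which is impossible. Hence $P$ is m-essential.
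\end{example}

\subsection{Spheres and tori}

\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
Replace each vertex of $G$ which carries a trivial tangle by the two strings of that tangle. If $G$ becomes disconnected, then $K$ is split and these tangles are cut tangles of genus $0$, so there is nothing to prove. We may therefore assume that $G$ is connected and that no tangle is trivial.

Let $(B,T)$ be a cut tangle of genus $g\le1$. A curve of slope $\phi(T)$ on $\partial B$ bounds a disk outside $B$ which is disjoint from $K$. Cap off the surface of Lemma \ref{model} with parallel copies of this disk. The result is even, separates $K$, and has genus $g$ by Theorem \ref{genus}. Similarly, if $(S^3,K)$ contains $Q_2$, the torus around its two loops is even and separates $K$. By Lemma \ref{even}, this proves the ``if'' part of (2). It also proves the ``if'' part of (3), once (2) is known to exclude a sphere.

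For the converses, we use the following observation.

\begin{claim}\label{outside}
Let $F$ be an m-essential closed surface in $S^3-K$. Then $F$ meets the ball of some non-rational tangle. Suppose that $F$ misses the balls of all non-rational tangles other than a given tangle $(B,T)$. If $T$ is not a cut tangle, or if $F\cap\partial B=\emptyset$, then all arcs outside $B$ have one color in the coloring given by $F$.
\end{claim}

\begin{proof}
The coloring is constant on a non-trivial rational tangle, by Lemmas \ref{convex} and \ref{rule} (2). It is also constant on a tangle whose ball misses $F$. Since $G$ is connected, the first assertion follows from Lemma \ref{tree}. The ends of $T$ have one color if $F\cap\partial B=\emptyset$ or $\phi(T)\ne0,\infty$. Otherwise they have equal colors along the strings of $R(\phi(T))$, and the diagram with $R(\phi(T))$ in place of $T$ is connected.
\end{proof}

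Let $F$ be an m-essential sphere or torus. In the torus case we assume that (2) has been proved and that there is no cut tangle of genus $0$, so that $S^3-K$ is irreducible. Let $(B_i,T_i)$ now denote the non-rational tangles of $\tilde K$, and put $\Sigma=\bigcup_i\partial B_i$. Choose $F$, among m-essential closed surfaces of its genus, to minimize $|F\cap\Sigma|$.

\begin{claim}\label{pieces}
Each component of $F\cap B_i$ is m-essential in $B_i-T_i$. In particular, the curves of $F\cap\partial B_i$ have slope $\phi(T_i)$.
\end{claim}

\begin{proof}
Suppose that $E$ is an innermost disk in $\Sigma-K$ bounded by a curve of $F\cap\Sigma$, or a compressing disk for $F\cap B_i$ in $B_i-T_i$. Then $\partial E$ bounds a disk in $F$, and exchanging it for $E$ lowers $|F\cap\Sigma|$. For a torus this exchange is an isotopy, and for a sphere one of the two possible results still separates $K$. So there is no such $E$. No loop of $F$ is homotopic to a meridian, and a boundary-parallel component could be pushed out of $B_i$.
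\end{proof}

Suppose first that some curve of $F\cap\Sigma$ bounds a disk in $F$. An innermost such disk $E$ lies outside $\bigcup_iB_i$ by Lemma \ref{euler} (3), say with $\partial E\subset\partial B_i$. Replace $T_i$ by $R(\phi(T_i))$. This does not change the basic diagram, and $E$ extends to a sphere which separates the two new strings. These strings have different colors in the coloring given by this sphere. So the argument of Claim \ref{outside}, applied to the new link, shows that $T_i$ is a cut tangle. By Claim \ref{pieces} its genus is at most that of $F$, as required.

Suppose next that no curve of $F\cap\Sigma$ bounds a disk in $F$. If $F$ were a sphere, it would lie in some $B_i$ by Claim \ref{outside}, contrary to irreducibility. This completes the proof of (2). So $F$ is a torus, which misses $\Sigma$ or is cut by $\Sigma$ into annuli.

If $F$ meets two of the balls, then an annulus of $F$ outside the balls joins two different ones, $B_i$ and $B_j$. Each contains an m-essential annulus, so $\rho(T_i)=\rho(T_j)=0$ by (\ref{bound}) and Lemma \ref{belt}. The belts of $T_i$ and $T_j$, joined by the outer annulus, give $Q_2$.

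Otherwise $F$ meets exactly one ball $B_i$. If it meets $\partial B_i$, then $T_i$ has genus $0$ and so is not a cut tangle. By Claim \ref{outside} and Lemma \ref{tree}, the coloring given by $F$ has boundary vector zero on $T_i$ but is not constant on $T_i$. Tubing $F\cap B_i$ until it is reduced therefore gives a closed dual surface with $c=0$. By Lemma \ref{euler} (2), $(B_i,T_i)$ contains $Q_2$.
\end{proof}

\end{document}
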